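\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Gal}{\operatorname{Gal}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Four-parameter division fields with group $G_2(2)$]{A four-parameter family of division fields with Galois group $SU_3(3).2\cong G_2(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roberts constructed two degree twenty-eight covers of the plane with Galois group $G=SU_3(3).2\cong G_2(2)$. They depend on two parameters and their Galois closures contain $\Q(i)$. We construct a regular Galois extension of $\Q(a,b,c,e)$ with group $G$, using $3$-division points on an explicit family of curves. We prove that none of the four parameters can be removed, even over $\C$ and after any base change of odd degree. Four is the largest number possible in this strong sense, and no $G$-extension has more than five essential parameters. By specializing we obtain totally real number fields with Galois groups $SU_3(3)$ and $G$.
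\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a finite group is known to be a Galois group over $\Q$, one would like families of realizations with many free parameters. Superfluous parameters can always be added, so the count that matters is the \emph{essential dimension}, the least number of parameters on which the family can be made to depend. For $G=SU_3(3).2\cong G_2(2)$, Malle and Matzat gave a one-parameter family \cite[p.~412]{MM}. Roberts gave two families with two parameters \cite[Theorem~4.1]{Rob}. His families are not regular, as their quadratic subfield is generated by $\sqrt{-1}$. Here we construct a family with four free parameters which is regular over $\Q$, and we prove that all four parameters are essential.

\subsection{Section-by-section overview}
Section~\ref{background} describes $G$ and bounds the number of parameters that any $G$-extension can have. It then attaches a three-dimensional Hermitian space over $\F_9$ to certain seven-point covers of the projective line with a solvable group of order $48$.

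Section~\ref{covers} lets the seven points move. The result is a $G$-cover of a four-dimensional Hurwitz space, and a braid computation shows that it is geometrically connected.

Sections~\ref{explicit} and~\ref{parameters} contain the main results. Theorem~\ref{main} gives equations for the seven-point covers and deduces a regular $G$-extension $F/\Q(a,b,c,e)$. Theorem~\ref{edfour} says that this extension has essential dimension four over $\C$, and keeps it under every base change of odd degree.

Section~\ref{fields} specializes. We get a four-parameter $G$-extension with any prescribed quadratic field of constants, and a regular four-parameter extension with group $SU_3(3)$. We also get totally real number fields, which the covers of \cite{Rob} cannot produce.

\subsection{Computations}
The proofs use no computer calculation. Our family is explicit in the sense that we give equations for the curves and say which division points to take. Unlike \cite{Rob}, we do not write out a degree twenty-eight polynomial, and we do not claim that the degree twenty-eight covering variety is rational.

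\subsection{Relation to other work}
Roberts obtains his covers from $3$-division points on the cyclic covers of Deligne and Mostow \cite{DM}. We keep his framework and replace the cyclic covers by covers of tetrahedral type. Realizing Galois groups in the parabolic cohomology of finite local systems over a Hurwitz space is a method of Dettweiler and Wewers \cite{DW1,DW2}. Our lower bound for essential dimension is a variant of the fixed point method of Reichstein and Youssin \cite{RY}; the corresponding bound for generic extensions of $2$-groups is a case of the theorem of Karpenko and Merkurjev \cite{KM}. Covers with many branch points are an established source of totally real fields; see for example \cite{BKW}.

We know of no earlier $G$-extension of a rational function field over $\Q$ whose essential dimension over $\C$ exceeds two. The ideal result would be a generic polynomial for $G$. Such polynomials are now known to exist for all alternating groups \cite{STZ}. We do not obtain one for $G$.

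\section{Background}\label{background}

\subsection{The group $G$}
Write $\F_9=\F_3(\iota)$ with $\iota^2=-1$, and denote conjugation by a bar. We view $G$ as the group of linear and semilinear similitudes of a nondegenerate three-dimensional Hermitian space over $\F_9$, taken modulo scalars. It acts faithfully and transitively on the $28$ isotropic lines. The linear elements form the simple subgroup $\Gamma\cong SU_3(3)$ of index two.

We take two facts from the Atlas \cite{Atlas}. First, $G$ has a faithful irreducible complex representation of dimension six. Second, the maximal subgroups of $\Gamma$ are the stabilizers of lines, the stabilizers $4^2{:}S_3$ of orthogonal frames, and copies of $PSL_2(7)$.

\subsection{Counting parameters}
Let $k$ be a field containing $\C$. The essential dimension of a Galois $G$-algebra over $k$ is the least transcendence degree over $\C$ of a subfield $k_0\supseteq\C$ to which the algebra descends.

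\begin{Proposition}\label{upper}
Every Galois $G$-algebra over $k$ has essential dimension at most five. After a suitable extension of $k$ of odd degree, it has essential dimension at most four.
\end{Proposition}

\begin{proof}
If a finite group acts faithfully on a complex vector space $V$, then every Galois algebra with that group is a specialization of the quotient map of $V$. The same holds for $\bbP(V)$ when the action on $\bbP(V)$ is faithful \cite{BR}. Since $G$ has trivial center, its six-dimensional representation gives the first claim.

After an extension of odd degree, the algebra is induced from a Sylow $2$-subgroup $P$. One such $P$ is generated by the diagonal subgroup $T\cong(\Z/4)^2$ of an orthonormal basis, by conjugation of coordinates, and by a transposition of coordinates. The center of $P$ has order two and lies in $T$. Inducing a character of $T$ which is nontrivial on the center gives a faithful representation of $P$ of dimension four.
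\end{proof}

\subsection{The group $\Lambda$}\label{lambda}
Let $\Lambda=\langle\iota\rangle\cdot SL_2(3)\subset GL_2(\F_9)$, a group of order $48$. Its eight elements of order three are \emph{transvections} in $SL_2(3)$, and they form two conjugacy classes. Its six elements $\iota k$, with $k\in SL_2(3)$ of order four, are \emph{reflections} of order two. We use the following elementary facts.
\begin{enumerate}
\item[(a)] The fixed line of a transvection is defined over $\F_3$. The eigenlines of a reflection are not.
\item[(b)] A reflection $s$ and a transvection $t$ generate $\Lambda$, and $(st)^3=\pm\iota$. Conjugation by $t$ cyclically permutes the three pairs $\pm s$. Reflections from different pairs anticommute.
\item[(c)] One has $\Lambda/\{\pm1\}\cong C_2\times A_4\cong C_2\wr C_3$, and the reflections map to the three standard generators of $C_2^3$. Every automorphism of this quotient is induced by $GL_2(3)$.
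\item[(d)] The normalizer of $\Lambda$ in $GL_2(\F_9)$ is $\F_9^\times\cdot GL_2(3)$. Elements of $GL_2(3)$ of determinant $-1$ interchange the two classes of transvections.
\item[(e)] The only faithful irreducible two-dimensional representations of $\Lambda$ over $\F_9$ are the given one and its conjugate. They are distinguished by the image of $\iota$.
\end{enumerate}

\subsection{Division points}\label{division}
Let $S$ be a set of seven points of $\bbP^1$, over an algebraically closed field of characteristic zero. Call a rank two local system $L$ of $\F_9$-vector spaces on $\bbP^1-S$ \emph{admissible} if its monodromy group is conjugate to $\Lambda$, with local monodromy a transvection at three points and a reflection at the other four. We call these the \emph{$t$-points} and the \emph{$s$-points}. Over $\C$, such an $L$ is given by a tuple $(g_1,\dots,g_7)$ in $\Lambda$ with product $1$. For a set $J$ consisting of an even number of $s$-points, let $\chi_J$ be the quadratic character ramified exactly at $J$.

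\begin{Lemma}\label{twists}
The admissible systems with the same $C_2\wr C_3$-cover as $L$ are the eight systems $L\otimes\chi_J$. They are pairwise non-isomorphic. The conjugate $\bar L$ is the one for which $J$ consists of all four $s$-points.
\end{Lemma}

\begin{proof}
By (c), such a system is a quadratic twist of $L$. The twist is unramified at the $t$-points, since the negative of a transvection is not a transvection. A quadratic character $\chi$ with $L\otimes\chi\cong L$ factors through the projective monodromy group $A_4$, and so is trivial. Finally, conjugation fixes each transvection and negates each reflection.
\end{proof}

Let $j$ be the inclusion of $\bbP^1-S$ in $\bbP^1$, and put
\[
W(L)=H^1(\bbP^1,j_*L).
\]
This parabolic cohomology group has a concrete description, which restates its description by cocycles \cite{DW1}. A \emph{lift} of $(g_1,\dots,g_7)$ is a tuple of affine maps $\hat g_k(x)=g_kx+v_k$ of $\F_9^2$ with product $1$, each of which has a fixed point. Thus $v_k$ lies on the line $\operatorname{im}(g_k-1)$. The space $W(L)$ consists of lifts modulo conjugation by translations. It has dimension $7-2-2=3$.

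The group $\Lambda$ preserves the skew-Hermitian form $\det(v,\bar w)$, which is unique up to sign. Poincar\'e duality therefore gives $W(L)$ a nondegenerate Hermitian form \cite{DW2}.

Let $Z$ be the $\Lambda$-cover of $\bbP^1$ which trivializes $L$. It has genus $49$. As $-1\in\Lambda$, one has $H^1(\Lambda,\F_9^2)=0$, so $W(L)$ embeds in $\operatorname{Hom}_\Lambda(H_1(Z,\F_3),\F_9^2)$. Taking kernels, the $28$ isotropic lines of $W(L)$ become $28$ subgroups of the group of $3$-division points of the Jacobian of $Z$.

Suppose now that $S$ is defined over a field $K$, and that $\Gal(\bar K/K)$ preserves the unordered pair $\{L,\bar L\}$ up to isomorphism. For $\tau\in\Gal(\bar K/K)$, an isomorphism from $\tau L$ to $L$ or $\bar L$ is unique up to scalars. It induces a linear or semilinear similitude of $W(L)$. We obtain a homomorphism
\begin{equation}\label{rho}
\rho:\Gal(\bar K/K)\to G,
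\end{equation}
and $\rho(\tau)\in\Gamma$ if and only if $\tau L\cong L$.

\section{A cover of $U_{4,1,1,1}$}\label{covers}

\subsection{The Hurwitz space}
Let $U$ be the variety of four-element subsets of $\bbP^1-\{0,1,\infty\}$. In the notation of \cite{Rob}, it is $U_{4,1,1,1}=M_{0,7}/S_4$. Isomorphism classes of admissible systems with $t$-points $0,1,\infty$ form a finite \'etale cover $H\to U$. Let $H'$ be the quotient of $H$ by $L\mapsto\bar L$. Parabolic cohomology is locally constant in such families and commutes with base change. Hence \eqref{rho} comes from a $G$-torsor
\[
Y\to H'.
\]
Admissibility is preserved by Galois conjugation, so all these covers are defined over $\Q$. See \cite{FV,DW1} for the general theory.

The fundamental group of $U(\C)$ acts through braids. The standard generator $\sigma_k$ replaces $(g_k,g_{k+1})$ by $(g_kg_{k+1}g_k^{-1},g_k)$, and it acts on lifts by the same formula.

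\subsection{A seven-tuple}\label{tuple}
Take as base point a configuration with two $s$-points close to $0$ and on opposite sides of it, and two placed similarly about $\infty$. Number the first cluster $1,2,3$ and the second $4,5,6$, with the $t$-points in the middle. The remaining $t$-point is number $7$. Fix a reflection $s$ and a transvection $t$, and let $L_0$ be given by
\begin{equation}\label{base}
(g_1,\dots,g_7)=\bigl(t^{-1}st,\ t,\ s;\ \ s,\ sts,\ stst^{-1}s;\ \ (st)^4\bigr).
\end{equation}
Each cluster has product $h=(t^{-1}s)^2$, which lies in $SL_2(3)$ and satisfies $h^3=-1$. So $g_7=h^{-2}$ is a transvection, the total product is $1$, and $L_0$ is admissible.

Reading words from left to right, put
\[
\delta_1=\sigma_1\sigma_2\sigma_1,\qquad \delta_2=\sigma_4\sigma_5\sigma_4,\qquad
\kappa_1=\sigma_2\sigma_1^2\sigma_2^{-1},\qquad \kappa_2=\sigma_5\sigma_4^2\sigma_5^{-1}.
\]
The braid $\delta_j$ turns the $j$th cluster through a half turn. Its square is central in the braid group of that cluster.

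\begin{Proposition}\label{braids}
There is an orthogonal basis $w_0,w_1,w_2$ of $W(L_0)$ with the following properties.
\begin{enumerate}
\item[(1)] The braid $\delta_j^3$ fixes \eqref{base}. It multiplies $w_j$ by $\pm\iota$ and fixes the other two basis vectors.
\item[(2)] The braid $\kappa_j$ negates the two reflections in the $j$th cluster. So $\kappa_1\kappa_2$ carries $L_0$ to $\bar L_0$. The resulting semilinear map preserves each of the three coordinate lines.
\item[(3)] The braid $\sigma_3$ fixes \eqref{base}. It acts as a transvection whose center is spanned by a vector with three nonzero coordinates.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Each cluster has the form $(A,B,BAB^{-1})$, with $A$ a reflection and $B$ a transvection. The half turn sends a triple $(A,B,C)$ to $(ABCB^{-1}A^{-1},ABA^{-1},A)$. On our triples this is conjugation by $AB^{-1}$, whose cube is scalar. So $\delta_j^3$ fixes \eqref{base}. Let $R_j$ be its action on $W(L_0)$.

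Let $E_j$ be the space of classes of lifts whose entries inside the $j$th cluster are linear. Let $W_j$ be the space of classes of lifts whose entries outside it are linear. In each case the entries required to be linear have no common nonzero fixed vector. Counting unknowns and equations therefore gives $\dim E_j\ge2$ and $\dim W_j\ge1$.

The map $R_j$ is the identity on $E_j$ and preserves $W_j$. The braid $\delta_j^6$ conjugates the entries of the cluster by the cube of their product. For a lift in $W_j$ this cube is $h^3=-1$, so $R_j^2=-1$ on $W_j$. Hence $W(L_0)=W_j\oplus E_j$, and $R_j$ is $\pm\iota$ on the line $W_j$.

Since $W_1\subset E_2$ and $W_2\subset E_1$, we may take $w_1$, $w_2$, $w_0$ to span $W_1$, $W_2$, $E_1\cap E_2$. These lines are orthogonal because $R_1^2$ and $R_2^2$ are isometries.

(2) The first letter of $\kappa_j$ changes the cluster to $(A,B^2AB^{-2},B)$. The first two entries now anticommute, by (b), so the full twist negates both. The last letter then gives $(-A,B,-BAB^{-1})$. The semilinear map commutes with $R_1^2$ and $R_2^2$ up to scalars, so it preserves their eigenspaces.

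(3) As $g_3=g_4=s$, the braid $\sigma_3$ fixes \eqref{base}. On lifts it sends $(v_3,v_4)$ to $(2v_3-v_4,v_3)$. Let $v$ span the $(-1)$-eigenline of $s$, and let $r$ be the lift with $v_3=v_4=v$ and all other entries linear. Then $\sigma_3$ adds $\lambda r$ to a lift, where $v_3-v_4=\lambda v$. For $w_1$ one has $v_4=0$. Also $v_3\neq0$, since otherwise (a) would force $v_1=v_2=0$. So $\lambda$ is a nonzero linear form, and it vanishes on $r$.

In $r$, the three entries of either cluster have no common fixed point: two of them have only the origin in common, by (a), and the third moves the origin. Thus $r\notin E_1$ and $r\notin E_2$.

For a class in $W_1\oplus W_2$, the maps $\hat g_1\hat g_2\hat g_3$ and $\hat g_7$ have a common fixed point. For $r$, the first of these is $x\mapsto h(x-v)$, with unique fixed point $(h-1)^{-1}hv$. As $h$ is defined over $\F_3$, this vector spans a line not defined over $\F_3$. So it is not fixed by $g_7$, and $r\notin W_1\oplus W_2$.
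\end{proof}

Let $T\cong(\Z/4)^2$ be the subgroup of $G$ generated by the images of $\delta_1^3$ and $\delta_2^3$. Let $Q$ be generated by $T$ and the image of $\kappa_1\kappa_2$. This last element acts on $T$ by inversion. So $Q$ has order $32$, and its center is the $2$-torsion subgroup $T[2]\cong(\Z/2)^2$.

\subsection{Connectedness}

\begin{Proposition}\label{connected}
The varieties $H$ and $Y$ are geometrically connected. The geometric monodromy group of $H$ permutes the four $s$-points as the full symmetric group.
\end{Proposition}

\begin{proof}
The braids $\delta_1^3,\sigma_3,\delta_2^3$ fix $L_0$ and induce the transpositions $(1\,3)$, $(3\,4)$, $(4\,6)$ of the $s$-points. This gives the last claim once $H$ is known to be connected. Together with Proposition~\ref{braids}(2), it also shows that all eight systems $L_0\otimes\chi_J$ lie on one component of $H$.

Let $E$ be the cyclic cubic cover of $\bbP^1$ branched at $0,1,\infty$. By (c), the $C_2\wr C_3$-cover of an admissible system is the Galois closure of a double cover of $E$, branched at one point above each $s$-point. A double cover of $E$ with four branch points is given by a line bundle $\mathcal N$ of degree two and a divisor in $|\mathcal N^2|$. These data form a $\bbP^3$-bundle over $\operatorname{Pic}^2(E)$. Those for which the four points have distinct images in $\bbP^1-\{0,1,\infty\}$ form a connected open subset. So any admissible system can be moved along a path in $U$ until it has the same $C_2\wr C_3$-cover as $L_0$. By Lemma~\ref{twists}, $H$ is connected.

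The geometric monodromy group of $Y\to H'$ meets $\Gamma$ in a subgroup containing $T$ and the transvection of Proposition~\ref{braids}(3). The only lines fixed by $T$ are the coordinate lines. The transvection is an isometry, so it fixes only lines orthogonal to its center, and no coordinate line is among them. Thus the subgroup fixes no line. It lies in no frame stabilizer, since an element of order three there permutes the frame cyclically and is not a transvection. It lies in no $PSL_2(7)$, since $|T|=16$. So the subgroup is $\Gamma$. The monodromy group also contains a semilinear element, and hence is $G$.
\end{proof}

\section{Explicit equations}\label{explicit}

\subsection{A complex reflection group}
Put
\[
\phi=\xi^4+8\xi\eta^3,\qquad \psi=4\eta(\eta^3-\xi^3),\qquad\text{so that}\qquad
\phi+\psi=(\xi^2-2\xi\eta-2\eta^2)^2.
\]
Let $G_6\subset GL_2(\C)$ be generated by
\[
(\xi,\eta)\mapsto(\xi,e^{2\pi i/3}\eta)\qquad\text{and}\qquad
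(\xi,\eta)\mapsto\tfrac1{\sqrt3}(\xi+2\eta,\ \xi-\eta).
\]
This is group number $6$ of Shephard and Todd \cite{ST}. It has order $48$, and its ring of invariants is $\C[\phi,\psi^3]$. The reflections of order three have their mirrors on $\psi=0$, and those of order two on $\phi^3+\psi^3=0$.

The group $G_6$ is obtained from the binary tetrahedral group by twisting with a cubic character and adjoining the scalar $i$. So there is an isomorphism $\theta:G_6\to\Lambda$ with $\theta(i)=\iota$, which takes reflections of orders two and three to reflections and transvections respectively. We fix one.

\subsection{The family}
Let $K=\Q(a,b,c,e)$ and $d=e(e+3b^2)$. Define linear polynomials in $x$ by
\begin{gather*}
M=a(x-b),\qquad N=\sqrt d\,\bigl(1+c(x-b)\bigr),\\
M'=\frac{3e(x+b)-cd\,\bigl(2+c(x-b)\bigr)}{a}.
\end{gather*}
They satisfy
\begin{equation}\label{quadric}
MM'+N^2=3ex^2+e^2.
\end{equation}
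On the genus one curve
\[
E:\quad y^3=p(x),\qquad p=x^3-3x^2+M+M'-2e,
\]
consider the functions
\[
\beta=(y-x)^2+M(y-x+1)-e,\qquad u=y^2+xy+x^2+e-M+N.
\]
Write $u=y^2+xy+u_0$ and reduce $\beta u^2$ modulo $y^3-p$. The coefficient of $y^2$ is
\begin{multline*}
Mp+u_0^2+2u_0(M-e-x^2)+x^2(x^2-Mx+M-e)\\
=M(p-x^3+3x^2-M+2e)+N^2-3ex^2-e^2,
\end{multline*}
which vanishes by \eqref{quadric}. Hence
\[
\beta u^2=f(x)+g(x)\,y
\]
for polynomials $f$ and $g$. Our curve $Z$ is the smooth projective model of
\begin{equation}\label{curve}
\xi^4+8\xi\eta^3=f(x),\qquad 64\,\eta^3(\eta^3-\xi^3)^3=p(x)\,g(x)^3.
\end{equation}
It is a $G_6$-cover of the $x$-line. Through $\theta$ it defines a local system over $\F_9$. We write $Z_\pm$ and $L_\pm$ for the curves and local systems given by the two choices of $\sqrt d$.

\begin{Theorem}\label{main}
The systems $L_+$ and $L_-$ are admissible and conjugate to each other, and the pair $\{L_+,L_-\}$ is stable under $\Gal(\bar K/K)$. Let $F$ be the Galois extension of $K=\Q(a,b,c,e)$ cut out by the action on the $28$ isotropic lines of $W(L_+)$.
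\begin{enumerate}
\item[(1)] The extension $F/K$ has Galois group $G=SU_3(3).2\cong G_2(2)$ and is regular over $\Q$.
\item[(2)] The fixed field of $SU_3(3)$ is $K(\sqrt{-d})$.
\item[(3)] The splitting field of $p$ over $K$ is $\Q(H')$. Over this field, $F$ becomes $\Q(Y)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: degrees.} Let $O,O',O''$ be the points of $E$ above $x=\infty$, with $y/x\to1$ at $O$. At $O$ the function $y-x+1$ vanishes, so $\beta$ is regular there. At $O'$ and $O''$ the function $y^2+xy+x^2$ has at most a simple pole. So
\[
D=\operatorname{div}(\beta)+2O'+2O'',\qquad D'=\operatorname{div}(u)+2O+O'+O''
\]
are effective divisors of degree four. It follows that $\deg f\le4$ and $\deg g\le3$, and that the norm $q(x)$ of $\beta$ has degree at most four. Taking norms also gives
\begin{equation}\label{norm}
f^3+pg^3=q\cdot\operatorname{Norm}(u)^2.
\end{equation}

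\emph{Step 2: admissibility.} We claim that for general parameters, $f$ and $q$ have degree four, $pq$ is separable, and $f$ is coprime to $pg$. These are open conditions on an irreducible variety, so one example suffices. At $(a,b,c,e)=(-1,0,0,1)$ with $\sqrt d=-1$, one has $\beta=(y-x+1)(y-2x-1)$ and $u=y^2+xy+x^2+x$. Then
\begin{align*}
p&=x^3-3x^2-4x-2,& q&=(7x+1)(7x^3+15x^2+10x+3),\\
g&=-7x^3-x^2+2x+2,& f&=28x^4+53x^3+47x^2+20x+4.
\end{align*}
The three cubics are irreducible over $\Q$, no two are proportional, and neither $p$ nor $g$ divides $f$. This proves the claim. We assume these conditions from now on.

Regard $f$ and $pg^3$ as binary forms of degrees $4$ and $12$. They have no common zero. The order of vanishing of $pg^3$ is $1$ modulo $3$ at the roots of $p$, and $0$ modulo $3$ elsewhere. By \eqref{norm}, the order of $f^3+pg^3$ is odd exactly at the roots of $q$. So $Z$ is branched exactly at the roots of $pq$. The local monodromy is a reflection with eigenvalue $e^{2\pi i/3}$ at the roots of $p$, and a reflection of order two at the roots of $q$. By (b) the monodromy group is all of $G_6$. Thus $L_\pm$ is admissible.

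\emph{Step 3: the local system determines the parameters.} Work over $\C$, and suppose $L=L_\pm$ is given up to isomorphism and change of coordinate on $\bbP^1$. By (d) and the condition on the eigenvalue $e^{2\pi i/3}$, it determines $Z$ with its $G_6$-action.

Let $\mathcal V$ be the rank two vector bundle on $\bbP^1$ whose local sections are the equivariant holomorphic maps from $Z$ to $\C^2$. Its local exponents are $(0,\frac13)$ at three points and $(0,\frac12)$ at four, so its degree is $-3$. Its global sections are constant invariant vectors, hence zero. Therefore
\[
\mathcal V\cong\mathcal O(-1)\oplus\mathcal O(-2),\qquad \dim H^0(\mathcal V(1))=1.
\]
The pair $(\xi,\eta)$ is a nonzero section of $\mathcal V(1)$, so $L$ determines it up to a scalar.

The cubic subcover of $Z$ is $E$, via $\psi(\xi,\eta)=gy$. Thus $L$ determines $E\to\bbP^1$ together with the divisor of the section $\phi+\psi=\beta u^2$ of the pullback of $\mathcal O(4)$. This divisor is $D+2D'$. As $D$ is reduced, both $D$ and $D'$ are determined. Now $D'$ is linearly equivalent to a fiber plus $O$, and $E$ has genus one. So $O$ is determined as well.

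Consequently $(x,y)$ is determined up to a substitution $(x,y)\mapsto(\alpha x+\alpha',\alpha y)$, and $\beta$ and $u$ are determined up to scalars. The terms $y^2+xy$ of $u$ force $\alpha'=0$. The term $-3x^2$ of $p$ then forces $\alpha=1$. Since $\beta$ and $u$ are monic in $y$, we recover $M$, $e$ and $N$, and hence $a,b,c,e,\sqrt d$.

Let $B$ be the variety of parameters $(a,b,c,e)$, taken in a suitable dense open set, together with an ordering of the roots of $p$. Let $\tilde B$ be its double cover defined by $\sqrt d$. Moving the roots of $p$ to $0,1,\infty$ gives a morphism $\tilde B_\C\to H_\C$, which we have just shown to be injective. Both varieties have dimension four, and $H_\C$ is irreducible by Proposition~\ref{connected}. So the morphism is birational.

\emph{Step 4: the two systems are conjugate.} The three $G_6$-conjugates of $\pm(\xi^2-2\xi\eta-2\eta^2)$ span the quadratic forms in $\xi,\eta$. On $Z$ they are square roots of the three conjugates of $\beta u^2$. So $Z_\pm/\{\pm1\}$ is the Galois closure of the double cover of $E$ defined by $\sqrt\beta$, which does not involve $\sqrt d$. By Lemma~\ref{twists}, $L_-\cong L_+\otimes\chi_J$ for a unique $J$, and $J\neq\emptyset$ by Step 3. At the generic point, $J$ is a set of roots of $q$ defined over $\C(\tilde B)=\C(H)$. By Proposition~\ref{connected}, $q$ is irreducible over this field. So $J$ contains all four roots, and $L_-\cong\bar L_+$.

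\emph{Step 5: the Galois action.} An element $\tau\in\Gal(\bar K/K)$ carries $Z_+$ to $Z_\pm$, where $\tau(\sqrt d)=\pm\sqrt d$. It also changes the action of $G_6$ by applying $\tau$ to matrix entries. This is an automorphism of $G_6$, because $G_6$ is the stabilizer of the rational forms $\phi$ and $\psi^3$. It sends the scalar $i$ to $\tau(i)$. By (e), it changes $\theta$ to a representation isomorphic to $\theta$ or $\bar\theta$, according as $\tau(i)=i$ or $-i$.

Hence $\tau L_+$ is isomorphic to $L_+$ or $\bar L_+$, and the first case occurs exactly when $\tau$ fixes $i\sqrt d$. This proves the stability of the pair. It also shows that the birational map $B\to H'$ given by Steps 3 and 4 is defined over $\Q$. By Proposition~\ref{connected}, the image of $\rho$ is $G$ even over $\C(H')$. All three assertions follow.
\end{proof}

\section{The number of parameters}\label{parameters}

\subsection{A criterion}
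Valuations below are trivial on $\C$. We recall a standard fact. Let a finite group act faithfully and $\C$-linearly on a field and preserve a valuation. The inertia group $I$ is the kernel of the action on the residue field. Sending $\gamma\in I$ to the character $z\mapsto\gamma(z)/z$, read in the residue field, embeds $I$ in the group of homomorphisms from the value group to the roots of unity. This has two consequences.
\begin{itemize}
\item $I$ is central, since the whole group acts trivially on values and on roots of unity.
\item If $I$ contains $(\Z/2)^2$, then the value group has rational rank at least two.
\end{itemize}
Let $T\subset Q$ be the groups defined in \S\ref{tuple}.

\begin{Lemma}\label{criterion}
Let $Q$ act faithfully and $\C$-linearly on a field $F_1$. Suppose that $F_1$ has a $Q$-invariant valuation $v$ whose inertia group contains $T[2]$. Suppose also that the residue field of $v$ has a valuation $w$ whose inertia group contains the image of $T$. Then every $Q$-stable subfield $F_0\supseteq\C$ on which $Q$ acts faithfully has transcendence degree at least four.
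\end{Lemma}

\begin{proof}
The inertia group of $v|_{F_0}$ contains $T[2]$ and is central in $Q$, so it equals $T[2]$. Therefore $v|_{F_0}$ has rational rank at least two, and $Q/T[2]$ acts faithfully on its residue field $k_0$. The restriction of $w$ to $k_0$ has inertia group containing $T/T[2]\cong(\Z/2)^2$. So it too has rational rank at least two. By Abhyankar's inequality, $k_0$ has transcendence degree at least two, and $F_0$ has transcendence degree at least $2+2$.
\end{proof}

\subsection{All four parameters are essential}

\begin{Theorem}\label{edfour}
Let $k$ be $\C(a,b,c,e)$ or any finite extension of it of odd degree. Then the Galois $G$-algebra $F\otimes_Kk$ has essential dimension four.
\end{Theorem}

\begin{proof}
The upper bound is clear. For the lower bound, we find the valuations of Lemma~\ref{criterion} at the place where both clusters of \S\ref{tuple} shrink to points.

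Let the two $s$-points near $0$ be the roots of the first polynomial below. Let the reciprocals of the two near $\infty$ be the roots of the second:
\[
z^2-\epsilon_1\nu_1z+\epsilon_1^2\nu_1,\qquad z^2-\epsilon_2\nu_2z+\epsilon_2^2\nu_2.
\]
This defines a generically finite rational map from the affine space with coordinates $(\epsilon_1,\nu_1,\epsilon_2,\nu_2)$ to $U$. Let $\Sigma$ be the plane $\epsilon_1=\epsilon_2=0$. Near $\Sigma$, the complement of the preimage of $U$ is the normal crossing divisor
\[
\textstyle\prod_{j=1}^2\epsilon_j\nu_j(\nu_j-4)=0.
\]
For small $\nu_j$, the roots of the $j$th polynomial are approximately $\pm\epsilon_j\sqrt{-\nu_j}$. So we may place the base point of \S\ref{tuple} near the origin. A loop around $\nu_j=0$ is then $\delta_j$, and a loop around $\epsilon_j=0$ is $\delta_j^2$.

The pairs $(\epsilon,\nu)$ with $\epsilon\nu(\nu-4)\neq0$ parametrize all unordered pairs of distinct nonzero numbers with nonzero sum. This is a dense Zariski open subset of the space of all unordered pairs of distinct nonzero numbers, so it carries the whole fundamental group of that space. Hence every braid within a cluster which fixes the middle point is represented by a loop in a punctured tubular neighborhood of the part of $\Sigma$ where $\nu_1,\nu_2\notin\{0,4\}$. In particular this holds for $\delta_1^3$, $\delta_2^3$ and $\kappa_1\kappa_2$.

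Pull $Y$ back to the affine space, and let $F_1$ be the function field of the component through a point above $L_0$. The lexicographic $(\epsilon_1,\epsilon_2)$-adic valuation has residue field $\C(\nu_1,\nu_2)$. Let $v$ be its extension to $F_1$ determined by the base point. Let $w$ be the corresponding extension of the lexicographic $(\nu_1,\nu_2)$-adic valuation to the residue field of $v$.

By Abhyankar's lemma, decomposition and inertia groups along a stratum of a normal crossing divisor are computed by the loops in its punctured tubular neighborhood and the loops around its branches, respectively. So Proposition~\ref{braids} gives the following.
\begin{itemize}
\item The decomposition group of $v$ contains $Q$.
\item The inertia group of $v$ contains the images of $\delta_1^6$ and $\delta_2^6$, which generate $T[2]$.
\item The inertia group of $w$ contains the images of $\delta_1^3$ and $\delta_2^3$, which generate the image of $T$.
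\end{itemize}
These are the hypotheses of Lemma~\ref{criterion}.

By Theorem~\ref{main}(3), the fixed field $k_1=F_1^Q$ is a finite extension of $\C(a,b,c,e)$, and over $k_1$ our $G$-algebra is induced from $F_1$. The tensor product of $k$ and $k_1$ over $\C(a,b,c,e)$ has odd dimension over $k_1$. So it has a field factor $k_2$ of odd degree over $k_1$. As $Q$ is a $2$-group, $F_2=F_1\otimes_{k_1}k_2$ is a field.

By the fundamental equality, $v|_{k_1}$ has an extension to $k_2$ with odd ramification index and odd residue degree. The same then holds for the restriction of $w$ to the residue field of $k_1$. Decomposition and inertia groups which are $2$-groups are unchanged by such extensions. So $F_2$ also satisfies the hypotheses of Lemma~\ref{criterion}.

Suppose $F\otimes_Kk$ descends to a subfield $k_0\subseteq k$ containing $\C$. The image of the descended algebra in $F_2$ is a $Q$-stable subfield which is finite over $k_0$. Together with $k_2$ it generates $F_2$, so $Q$ acts faithfully on it. By Lemma~\ref{criterion}, $k_0$ has transcendence degree at least four.
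\end{proof}

By Proposition~\ref{upper}, the number four in Theorem~\ref{edfour} cannot be increased for any $G$-extension. If one does not ask for stability under base changes of odd degree, then the largest possible essential dimension is four or five. We have not been able to decide which.

\section{Specialization to number fields}\label{fields}

\subsection{Prescribing the quadratic subfield}
The quantity $d$ is simple enough that every twist of the quadratic subfield of $F$ is again a rational function field.

\begin{Proposition}\label{quadratic}
Let $\Delta\in\Q^\times$, and put $e=-3b^2/(1+\Delta z^2)$. If $\Delta$ is not a square, then $F$ gives a $G$-extension of $\Q(a,b,c,z)$ with field of constants $\Q(\sqrt\Delta)$. If $\Delta=1$, it gives a regular extension of $\Q(a,b,c,z)$ with group $SU_3(3)$.
\end{Proposition}

\begin{proof}
The substitution gives $-d=\Delta(ez)^2$ and identifies $\Q(a,b,c,z)$ with $K(\sqrt{-d/\Delta})$. Now apply parts (1) and (2) of Theorem~\ref{main}.
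\end{proof}

The case $\Delta=-1$ has the same arithmetic and geometric monodromy groups as the covers of \cite{Rob}.

\subsection{Totally real fields}

\begin{Proposition}\label{real}
There is a real point of $H'$ above which complex conjugation acts trivially on the fiber of $Y$.
\end{Proposition}

\begin{proof}
Take as $s$-points two points of the upper half plane and their complex conjugates. The quotient of $\bbP^1(\C)-S$ by complex conjugation is an orbifold. Its fundamental group is the free product of three groups $\langle c_k\rangle$ of order two, one for each of the three real arcs, and two infinite cyclic groups $\langle\gamma_1\rangle$ and $\langle\gamma_2\rangle$, one for each $s$-point in the upper half plane. The loops around the $t$-points are
\[
c_0c_1,\qquad c_1c_2,\qquad c_2(\gamma_1\gamma_2)c_0(\gamma_1\gamma_2)^{-1}.
\]
For a reflection $s\in\Lambda$, define a representation of this group by
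\[
c_k\mapsto\begin{pmatrix}1&k\\0&-1\end{pmatrix}\quad(k=0,1,2),\qquad \gamma_1,\gamma_2\mapsto s.
\]
All three loops go to the transvection $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The images of the $c_k$ lie in $GL_2(3)$, so they normalize $\Lambda$. We obtain an admissible system $L$ together with an $\F_9$-linear involution covering complex conjugation. This gives a real point of $H'$. Complex conjugation acts on the fiber of $Y$ through the induced involution of $W(L)$.

Compute the Lefschetz number of this involution on $j_*L$ using an equivariant cell decomposition. Only cells on the real circle contribute. Each of the three arcs contributes $-\operatorname{tr}(c_k)=0$. At each $t$-point the stalk is the first coordinate line, on which the involution is the identity, so the contribution is $1$. The total is $3=0$ in $\F_9$.

Since $H^0$ and $H^2$ vanish, the involution has trace zero on $W(L)$. A nonscalar involution of a three-dimensional space has trace $\pm1$. So our involution is scalar, and its image in $G$ is trivial.
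\end{proof}

\begin{Theorem}
There are infinitely many totally real Galois extensions of $\Q$ with group $SU_3(3)$. Every real quadratic field lies in infinitely many totally real Galois extensions of $\Q$ with group $SU_3(3).2\cong G_2(2)$. In both cases such fields occur as specializations of $F$.
\end{Theorem}

\begin{proof}
The class of complex conjugation is locally constant on $H'(\R)$, and $H'$ is smooth. By Proposition~\ref{real} and Theorem~\ref{main}(3), there is therefore a nonempty open set of points $(a,b,c,e)\in\R^4$ at which the specialization of $F$ splits completely over $\R$. On this set $-d>0$, by Theorem~\ref{main}(2). So for every $\Delta>0$ it has a nonempty open preimage in the space of real points $(a,b,c,z)$ of Proposition~\ref{quadratic}.

Hilbert subsets of $\Q^4$ are dense in $\R^4$ \cite[Chapter~3]{Serre}. We therefore get totally real specializations with group $\Gamma$ when $\Delta=1$. When $\Delta$ is not a square, we get them with group $G$ and quadratic subfield $\Q(\sqrt\Delta)$. Applying the same theorem after adjoining the fields already found, we can make each new field linearly disjoint from their compositum over $\Q(\sqrt\Delta)$. So there are infinitely many.
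\end{proof}

\end{document}
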